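\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remrk}{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}

\begin{document}

\title{An Elementary Proof of the Volume Formula for Small Balls in Grassmann Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the Dai--Liu--Rider formula for the volume of a small chordal ball in the Grassmann manifold. The chordal distance is the Euclidean norm of a block of a random orthonormal frame. The density of that block follows from one induction step, and the volume is its integral over a Euclidean ball. A single argument covers both the real and complex fields and all dimensions of the two planes involved. It needs neither the joint density of the principal angles nor an integral of Selberg type. It also gives a remainder estimate that is uniform in the ambient dimension, and it tightens the accompanying volume bounds.
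\end{abstract}

\section{Introduction}

Let $\LL$ be $\mathbb{R}$ or $\mathbb{C}$, and let $\beta\in\{1,2\}$ be its real dimension. The $p$-dimensional subspaces (planes) of $\LL^{n}$ make up the \emph{Grassmann manifold} $\G_{n,p}(\LL)$. Finite sets of such planes serve as signal constellations for non-coherent multi-antenna channels \cite{ZT} and as beamforming codebooks under limited feedback \cite{MSEA,LHS}. The standard packing and distortion bounds for these codes all depend on one quantity, the volume of a metric ball.

This volume has been studied by several methods. Mukkavilli \emph{et al.} \cite{MSEA} computed it for complex lines, and Barg and Nogin \cite{BN} found its exponential order for fixed $p$ and large $n$. Dai, Liu and Rider \cite{DLR,DRL} obtained the first two terms for small radius in all dimensions, allowing the center to have a different dimension from the other planes. Their proof quotes the normalized joint density of the principal angles, applies a Selberg-type integral twice, and treats three ranges of dimensions by passing to orthogonal complements. The same density is the starting point of \cite{PWTC}, which handles arbitrary radii in the complex case. Riemannian methods \cite{Henkel,PWTH} give estimates and expansions for planes of equal dimension, but require the total volume of the manifold and, beyond the leading term, its curvature. In statistics, the squared chordal distance between real planes appears as Pillai's trace, whose law has been studied through zonal polynomials \cite{KP}.

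The contribution of this paper is an elementary and self-contained proof of \cite[Theorem 1]{DLR}. Specifically:

\begin{enumerate}
\item Both coefficients of the volume formula are derived, with no division into ranges of dimensions. The only tools are the scalar beta distribution, a linear change of variables, and the volume of a Euclidean ball. No integral over eigenvalues occurs.
\item The relative remainder $o(\delta^{2})$ is improved to $O(\delta^{4})$, with a constant that does not depend on $n$. The two cases in which the formula is exact follow at once, and the exponent in the volume bounds of \cite{DLR} is divided by $p$.
\end{enumerate}

The block density used here (Lemma \ref{lem:block}) is classical. The real case is in Khatri \cite{Khatri} and Eaton \cite[Ch.~7]{Eaton}. Other derivations use Wishart matrices \cite{Forrester}, the radial part of Haar measure with Selberg's integral \cite{Neretin}, or matrix delta functions \cite{KL}. We prove it directly, together with its constant, by removing one column at a time. That device goes back to Hua's integrals over matrix balls \cite[Ch.~2]{Hua}, and a related conditional description of Haar measure is given in \cite{EM}. We claim novelty only for the resulting route to the volume formula and for the refinements in item 2.

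Section \ref{sec:prelim} expresses the chordal distance as a Euclidean norm. Section \ref{sec:balls} states the volume formula and its corollaries, Section \ref{sec:quant} recovers the distortion rate bounds, and Section \ref{sec:concl} concludes. The complete proof of the formula is in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le p\le q\le n$. The symbol $\dagger$ denotes the conjugate transpose, $\|\cdot\|$ is the Euclidean (Frobenius) norm, and ``unitary'' means orthogonal when $\LL=\mathbb{R}$. Densities on $\LL^{k}$ refer to Lebesgue measure on $\mathbb{R}^{\beta k}$. We write
\begin{equation}\label{eq:param}
m\triangleq n-q,\qquad
\alpha\triangleq\frac{\beta}{2}\,p(n-q),\qquad
a\triangleq\frac{\beta}{2}(q-p+1)-1 .
\end{equation}

\subsection{Metric and Measure}

Let $\mathbf{P}$ and $\mathbf{Q}$ have orthonormal columns spanning $P\in\G_{n,p}(\LL)$ and $Q\in\G_{n,q}(\LL)$. The principal angles $\theta_{1},\dots,\theta_{p}$ are the angles whose cosines are the singular values of $\mathbf{Q}^{\dagger}\mathbf{P}$. The \emph{chordal distance} \cite{CHS} is given by
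\begin{equation}\label{eq:dc}
d_{c}^{2}(P,Q)\triangleq\sum_{i=1}^{p}\sin^{2}\theta_{i}=p-\|\mathbf{Q}^{\dagger}\mathbf{P}\|^{2}.
\end{equation}

Each Grassmann manifold carries a unique unitarily invariant probability measure $\mu$. A ball $B(\delta)$ is the set $\{d_{c}(P,Q)\le\delta\}$, with one of the two planes fixed and the other varying. By invariance and Fubini's theorem, its volume equals $\Pr(d_{c}(P,Q)\le\delta)$ for independent $\mu$-distributed $P$ and $Q$. So it does not matter which plane is fixed, or where.

\subsection{The Distance as a Euclidean Norm}

A \emph{uniform $p$-frame} $\mU=[\vu_{1},\dots,\vu_{p}]$ in $\LL^{n}$ is obtained by drawing each $\vu_{i}$ uniformly from the unit vectors orthogonal to the previous ones. The law of $\mU$ is unitarily invariant, so its span $P$ has law $\mu$.

Fix $Q$ to be the span of the last $q$ coordinate vectors, and let $\mX\in\LL^{m\times p}$ consist of the top $m$ rows of $\mU$. Since $\|\mU\|^{2}=p$, equation (\ref{eq:dc}) reads $d_{c}(P,Q)=\|\mX\|$. Therefore
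\begin{equation}\label{eq:prob}
\mu(B(\delta))=\Pr\left(\|\mX\|\le\delta\right).
\end{equation}

\section{Metric Balls in the Grassmann Manifold}\label{sec:balls}

The event in (\ref{eq:prob}) is a Euclidean ball of real dimension $2\alpha$, which accounts for the power of $\delta$ in the following theorem.

\begin{thm}\label{thm:vol}
For $\LL\in\{\mathbb{R},\mathbb{C}\}$, $1\le p\le q\le n$ and $0<\delta\le1$,
\begin{equation}\label{eq:vol}
\mu(B(\delta))=c_{n,p,q,\beta}\,\delta^{\beta p(n-q)}\left(1+c_{n,p,q,\beta}^{(1)}\,\delta^{2}+R(\delta)\right),
\end{equation}
where
\begin{equation}\label{eq:const}
c_{n,p,q,\beta}=\frac{1}{\Gamma(\alpha+1)}\prod_{i=1}^{p}\frac{\Gamma\left(\frac{\beta}{2}(n-i+1)\right)}{\Gamma\left(\frac{\beta}{2}(q-i+1)\right)},
\qquad
c_{n,p,q,\beta}^{(1)}=-\frac{a\alpha}{\alpha+1},
\end{equation}
and $R(\delta)=o(\delta^{2})$ as $\delta\to0$. More precisely, $|R(\delta)|\le M_{a}\delta^{4}$ for $\delta^{2}\le\frac12$, where $M_{a}$ depends only on $a$.
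\end{thm}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Below we abbreviate $c=c_{n,p,q,\beta}$. The formula is exact when $a=0$.

\begin{cor}\label{cor:exact}
Suppose that $\LL=\mathbb{C}$ and $q=p$, or that $\LL=\mathbb{R}$ and $q=p+1$. Then $\mu(B(\delta))=c\,\delta^{2\alpha}$ for all $0<\delta\le1$.
\end{cor}

In the remaining cases the leading term is a one-sided bound.

\begin{cor}\label{cor:bounds}
Let $0<\delta\le1$. If $\LL=\mathbb{R}$ and $q=p$, so that $a=-\frac12$, then
\[
c\,\delta^{2\alpha}\le\mu(B(\delta))\le c\,\delta^{2\alpha}(1-\delta^{2})^{-1/2},
\]
where the upper bound is $+\infty$ at $\delta=1$. If $a>0$, then
\[
c\,\delta^{2\alpha}(1-\delta^{2})^{a}\le\mu(B(\delta))\le c\,\delta^{2\alpha}.
\]
\end{cor}
\begin{IEEEproof}
Both corollaries are trivial for $q=n$. For $q<n$ they follow from the identity (\ref{eq:exact}) in the Appendix, because the determinant there lies in $[1-\delta^{2},1]$ by (\ref{eq:sandwich}).
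\end{IEEEproof}

The bounds in \cite[Corollary 2]{DLR} have the exponent $pa$ in place of $a$, so Corollary \ref{cor:bounds} implies them.

\begin{remrk}
In \cite{DRL} the constant is given by (\ref{eq:const}) for $p+q\le n$, and by
\begin{equation}\label{eq:dual}
\frac{1}{\Gamma(\alpha+1)}\prod_{i=1}^{n-q}\frac{\Gamma\left(\frac{\beta}{2}(n-i+1)\right)}{\Gamma\left(\frac{\beta}{2}(n-p-i+1)\right)}
\end{equation}
for $p+q\ge n$. These expressions always agree. Indeed, with $g(k)=\prod_{j=1}^{k}\Gamma(\beta j/2)$, both products equal $g(n)g(q-p)/\big(g(q)g(n-p)\big)$.

The preprint version of \cite{DLR} lists four cases. Its first and fourth lines are (\ref{eq:const}) and (\ref{eq:dual}). In its second and third lines the denominators inside the products are interchanged, a slip that no longer appears in \cite{DRL}. For instance, with $\beta=2$, its first two lines both apply to $(n,p,q)=(4,1,2)$ and give $3$ and $3/2$. The correct value is $3$, as the next example confirms.
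\end{remrk}

\begin{example}
For $\LL=\mathbb{C}$ and $(n,p,q)=(4,1,2)$, the variable $d_{c}^{2}$ has the $\mathrm{Beta}(2,2)$ law. Hence $\mu(B(\delta))=3\delta^{4}(1-\frac23\delta^{2})$, in agreement with (\ref{eq:const}) for $\alpha=2$ and $a=1$.
\end{example}

\begin{example}
For lines in $\mathbb{R}^{2}$ the angle is uniform, so $\mu(B(\delta))=\frac{2}{\pi}\arcsin\delta=\frac{2}{\pi}\delta\,(1+\frac16\delta^{2}+O(\delta^{4}))$. This is (\ref{eq:vol}) with $\alpha=\frac12$ and $a=-\frac12$.
\end{example}

\section{Quantization Bounds}\label{sec:quant}

For completeness we recall how the distortion rate bounds of \cite{DLR} follow from the volume formula. The union bound and the random code used here are taken from that paper.

Let $q<n$, and let $Q\in\G_{n,q}(\LL)$ have law $\mu$. Define $D^{*}(K)$ as the infimum of $\mathrm{E}[\min_{P\in\mathcal{C}}d_{c}^{2}(P,Q)]$ over all codes $\mathcal{C}\subset\G_{n,p}(\LL)$ of size $K$.

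\begin{cor}
For fixed $n,p,q$ and $K\to\infty$,
\[
\frac{\alpha}{\alpha+1}(cK)^{-1/\alpha}(1+o(1))\le D^{*}(K)\le\Gamma\left(1+\frac1\alpha\right)(cK)^{-1/\alpha}(1+o(1)).
\]
\end{cor}
\begin{IEEEproof}
Put $F(t)=\mu(B(\sqrt{t}))$. The probability that $\min_{P\in\mathcal{C}}d_{c}^{2}(P,Q)>t$ is at least $1-KF(t)$ for every code. Averaged over $K$ independent uniform codewords, it equals $(1-F(t))^{K}\le e^{-KF(t)}$. Thus
\[
\int_{0}^{p}\max\{1-KF(t),0\}\,dt\le D^{*}(K)\le\int_{0}^{p}e^{-KF(t)}\,dt .
\]
Substitute $t=(cK)^{-1/\alpha}s$. By Theorem \ref{thm:vol}, $KF(t)\to s^{\alpha}$ for each $s$. The same theorem and the monotonicity of $F$ give $F(t)\ge bt^{\alpha}$ on $[0,p]$ for some $b>0$, so both integrands are at most $e^{-bs^{\alpha}/c}$. By dominated convergence, the integrals in $s$ tend to $\int_{0}^{1}(1-s^{\alpha})\,ds=\alpha/(\alpha+1)$ and $\int_{0}^{\infty}e^{-s^{\alpha}}ds=\Gamma(1+1/\alpha)$.
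\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

A chordal ball of radius at most one corresponds to a Euclidean ball of matrices, weighted by a power of $\det(\mI-\mX\mX^{\dagger})$. The leading coefficient of its volume comes from the density at the origin, and the second coefficient comes from the mean squared radius of the Euclidean ball. The formula is exact when the weight is constant.

\appendix[Proof of Theorem \ref{thm:vol}]

If $q=n$, then $d_{c}\equiv0$, $\alpha=0$ and $c=1$, so (\ref{eq:vol}) holds with $R=0$. Assume from now on that $m=n-q\ge1$. We first find the density of the block $\mX$ and then integrate it.

\begin{lemma}\label{lem:block}
The top $m$ rows $\mX$ of a uniform $p$-frame in $\LL^{n}$ have the density
\[
C_{n,p,q}\det(\mI-\mX\mX^{\dagger})^{a},\qquad
C_{n,p,q}\triangleq\pi^{-\alpha}\prod_{i=1}^{p}\frac{\Gamma\left(\frac{\beta}{2}(n-i+1)\right)}{\Gamma\left(\frac{\beta}{2}(q-i+1)\right)},
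\]
on the set where $\mI-\mX\mX^{\dagger}$ is positive definite, and zero elsewhere.
\end{lemma}
\begin{IEEEproof}
We use induction on $p$. Let $\vx\in\LL^{m}$ be the first column of $\mX$. Writing $\vu_{1}$ as a normalized Gaussian vector shows that $\vx$ is spherically symmetric and that $t=\|\vx\|^{2}$ has the $\mathrm{Beta}(\beta m/2,\beta q/2)$ law. Divide this beta density by the volume $\pi^{\beta m/2}t^{\beta m/2-1}/\Gamma(\beta m/2)$ of a spherical shell per unit of $t$. This gives the density of $\vx$:
\begin{equation}\label{eq:column}
C_{n,1,q}\left(1-\|\vx\|^{2}\right)^{\beta q/2-1},\qquad\|\vx\|<1 .
\end{equation}
Since $\det(\mI-\vx\vx^{\dagger})=1-\|\vx\|^{2}$, the case $p=1$ is proved.

Let $p\ge2$ and condition on $\vu_{1}$. Almost surely $\|\vx\|<1$, so $Q\cap\vu_{1}^{\perp}$ has dimension $q-1$. Choose a matrix $\mV$ whose columns are an orthonormal basis of $\vu_{1}^{\perp}$, the last $q-1$ of them lying in $Q$. The top $m$ rows of the unitary matrix $[\vu_{1},\mV]$ then have the form $[\vx,\mS,\mathbf{0}]$ with $\mS\in\LL^{m\times m}$. These rows are orthonormal, so
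\[
\mS\mS^{\dagger}=\mI-\vx\vx^{\dagger},\qquad|\det\mS|^{2}=1-\|\vx\|^{2}.
\]
In the basis $\mV$, the vectors $\vu_{2},\dots,\vu_{p}$ form a uniform $(p-1)$-frame in $\LL^{n-1}$. If $\mY$ denotes its top $m$ rows, then
\begin{equation}\label{eq:factor}
\mX=[\vx,\mS\mY],\qquad
\mI-\mX\mX^{\dagger}=\mS(\mI-\mY\mY^{\dagger})\mS^{\dagger}.
\end{equation}

Passing from $(n,p,q)$ to $(n-1,p-1,q-1)$ changes neither $m$ nor $a$. By induction, $\mY$ has the density $C_{n-1,p-1,q-1}\det(\mI-\mY\mY^{\dagger})^{a}$. The linear map $\mY\mapsto\mS\mY$ has real Jacobian $|\det\mS|^{\beta(p-1)}$. By (\ref{eq:factor}), the conditional density of $\mS\mY$ is therefore
\begin{equation}\label{eq:cond}
C_{n-1,p-1,q-1}\left(1-\|\vx\|^{2}\right)^{-a-\beta(p-1)/2}\det(\mI-\mX\mX^{\dagger})^{a}
\end{equation}
where $\mI-\mX\mX^{\dagger}$ is positive definite, and zero elsewhere. It depends on $\vu_{1}$ only through $\vx$, so the density of $\mX$ is the product of (\ref{eq:column}) and (\ref{eq:cond}). The powers of $1-\|\vx\|^{2}$ cancel because $a+\beta(p-1)/2=\beta q/2-1$. The constants multiply to $C_{n,1,q}\,C_{n-1,p-1,q-1}=C_{n,p,q}$.
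\end{IEEEproof}

Now let $0<\delta\le1$, and let $\mW$ be uniformly distributed in the Euclidean ball $\{\|\mW\|<\delta\}\subset\LL^{m\times p}$. This ball has real dimension $2\alpha$ and volume $\pi^{\alpha}\delta^{2\alpha}/\Gamma(\alpha+1)$. The eigenvalues of $\mW\mW^{\dagger}$ are nonnegative and sum to $T\triangleq\|\mW\|^{2}<1$. Hence $\mI-\mW\mW^{\dagger}$ is positive definite, and
\begin{equation}\label{eq:sandwich}
1-T\le\det(\mI-\mW\mW^{\dagger})\le e^{-T}.
\end{equation}
In particular, the whole ball lies in the set on which the density of Lemma \ref{lem:block} is positive. So (\ref{eq:prob}) becomes
\begin{equation}\label{eq:exact}
\mu(B(\delta))=c_{n,p,q,\beta}\,\delta^{2\alpha}\;\mathrm{E}\left[\det(\mI-\mW\mW^{\dagger})^{a}\right].
\end{equation}

By (\ref{eq:sandwich}), the quantity under the expectation lies between $(1-T)^{a}$ and $e^{-aT}$. For $T\le\frac12$, Taylor's theorem places both within $M_{a}T^{2}$ of $1-aT$, with $M_{a}$ depending only on $a$. Finally, $\Pr(T\le t)=(t/\delta^{2})^{\alpha}$ for $0\le t\le\delta^{2}$, so $\mathrm{E}[T]=\alpha\delta^{2}/(\alpha+1)$. For $\delta^{2}\le\frac12$ we conclude that
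\[
\left|\mathrm{E}\left[\det(\mI-\mW\mW^{\dagger})^{a}\right]-1+\frac{a\alpha}{\alpha+1}\,\delta^{2}\right|\le M_{a}\delta^{4}.
\]
Together with (\ref{eq:exact}), this proves Theorem \ref{thm:vol}. \hfill$\blacksquare$

\end{document}
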